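\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proof}{\noindent{\bf Proof \ }}{\hfill$\Box$\medbreak}
\newcommand{\f}[1]{\mathbb{F}_{#1}}

\begin{document}
\title{Linear $(2,p,p)$-AONTs by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A linear $(2,s,q)$-all-or-nothing transform (AONT) is given by an invertible $s\times s$ matrix over $\f{q}$ whose $2\times2$ submatrices are all invertible. Wang, Cui and Ji used cyclic codes to prove that a linear $(2,p,p)$-AONT exists for every prime $p$. In this paper, we give a shorter proof which needs no coding theory. The columns of their matrix are read as polynomials, and one differentiation of Lagrange's interpolation formula shows that they span every monomial of degree less than $p$. The same identity yields a linear $(2,\Phi(q)+1,q)$-AONT for every prime power $q$, where $\Phi$ is Euler's function. It therefore also replaces their separate argument for prime powers, and raises the bound obtained there by one.
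\end{abstract}

\section{Introduction}

All-or-nothing transforms were introduced by Rivest \cite{Rivest} to slow down exhaustive key search against block ciphers. Stinson \cite{Stinson2001} formulated an unconditionally secure version, which protects each single input, and D'Arco et al.\ \cite{DES2016} extended it to protect any $t$ inputs jointly.

The definition is as follows.

\begin{definition}
Let $X$ be an alphabet of size $v$ and let $1\le t\le s$. A bijection of $X^s$, sending inputs $(x_1,\dots,x_s)$ to outputs $(y_1,\dots,y_s)$, is a \emph{$(t,s,v)$-AONT} if, whenever $s-t$ outputs are fixed and the other $t$ vary, any $t$ chosen inputs take each value in $X^t$ exactly once.
\end{definition}

The transform is \emph{linear} if $X=\f{q}$ and $(x_1,\dots,x_s)=(y_1,\dots,y_s)M$ for an invertible matrix $M$. Suppose in this case that $I$ and $J$ are sets of $t$ indices and that the outputs outside $J$ are fixed. Then $x_I=y_JM_{J,I}+\text{constant}$, where $M_{J,I}$ is the submatrix with rows $J$ and columns $I$. This map $y_J\mapsto x_I$ is bijective exactly when $M_{J,I}$ is invertible, which proves the criterion of D'Arco et al.

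\begin{lemma}[{\rm\cite[Lemma 1]{DES2016}}]\label{criterion}
An invertible $s\times s$ matrix over $\f{q}$ gives a linear $(t,s,q)$-AONT precisely when none of its $t\times t$ submatrices is singular.
\end{lemma}

Let $M(q)$ be the largest $s$ for which a linear $(2,s,q)$-AONT exists. Nasr Esfahani et al.\ \cite{NGS} proved that $M(q)\le q$, found by computer that equality holds for the odd primes up to $29$, and asked whether it holds for infinitely many primes. Wang, Cui and Ji answered this question and also treated prime powers.

\begin{theorem}[{\rm\cite[Theorem 2.12]{WCJ}}]\label{old1}
For every prime $p$, a linear $(2,p,p)$-AONT exists.
\end{theorem}

\begin{theorem}[{\rm\cite[Theorem 2.20]{WCJ}}]\label{old2}
If $q$ is a power of a prime $p$, then $M(q)\ge\Phi(q)=q-q/p$.
\end{theorem}

The difficulty in Theorem \ref{old1} is the invertibility of the whole matrix. Indeed, the addition table of $\f{q}$ already has nonzero $2\times2$ minors, but it is singular for $q>2$ \cite{NGS}. The proof in \cite{WCJ} passes from the given matrix to a submatrix, and from there to an auxiliary circulant matrix. It then finds the rank of the circulant from the dimension theorem for cyclic codes, by computing a greatest common divisor with $x^p-1$. Theorem \ref{old2} is proved with a second circulant and a case analysis of the roots of its polynomial, and this leads to a second proof of Theorem \ref{old1}. These are the only earlier proofs known to us.

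This paper makes the following contributions.

\begin{itemize}
\item We prove Theorem \ref{old1} directly. The auxiliary matrix, the two reductions, the cyclic code and the greatest common divisor are all replaced by the single identity (\ref{key}). Apart from basic linear algebra, we use only Fermat's little theorem, the formal derivative, and the bound on the number of roots of a polynomial.
\item The same matrix and the same identity give $M(q)\ge\Phi(q)+1$ for all prime powers $q$. This statement contains both Theorem \ref{old1} and Theorem \ref{old2}. The cyclic skew-symmetric AONTs of \cite{WCJ} follow by rescaling columns.
\end{itemize}

The matrix we use is that of \cite{WCJ}, and our check of its $2\times2$ submatrices is a condensed form of theirs. What is new is the proof of invertibility. Its source is a fact well known in numerical analysis: differentiating Lagrange's formula produces, up to scaling, a matrix with off-diagonal entries $1/(x_j-x_k)$; see Calogero \cite[Section 2.4]{Calogero}. We apply this idea with all the elements of a finite field as nodes.

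Section \ref{linear} contains the proofs, first for primes and then for prime powers. Section \ref{conclusion} concludes the paper.

\section{Linear AONT}\label{linear}

The complete proof of Theorem \ref{old1} is in Section \ref{primes}. The extension to prime powers and the skew-symmetric form are derived in Section \ref{powers}.

\subsection{Linear $(2,p,p)$-AONT for every prime $p$}\label{primes}

We start from the matrix of Wang, Cui and Ji.

\begin{construction}[{\rm\cite[Construction 2.5]{WCJ}}]\label{matrix}
For a prime $p$, let $A$ be the matrix with rows and columns indexed by $\f{p}$ and with entries
\[
A(a,c)=\begin{cases}
0 & \text{if } a=c,\\
1 & \text{if } a\ne c \text{ and } c=0,\\
(a-c)^{-1} & \text{if } a\ne c \text{ and } c\ne0.
\end{cases}
\]
\end{construction}

\begin{example}
For $p=5$ we have
\[
A=\begin{pmatrix}
0&4&2&3&1\\
1&0&4&2&3\\
1&1&0&4&2\\
1&3&1&0&4\\
1&2&3&1&0
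\end{pmatrix}.
\]
The five columns list the values of $x^4$, $(x-1)^3$, $(x-2)^3$, $(x-3)^3$ and $(x-4)^3$ at $x=0,1,2,3,4$.
\end{example}

\begin{lemma}\label{minors}
All $2\times2$ submatrices of $A$ are invertible.
\end{lemma}

\begin{proof}
Take such a submatrix, lying in rows $a\ne b$.
\begin{enumerate}
\item Suppose it contains a zero. The zeros of $A$ lie on the diagonal, so the two entries sharing a row or a column with this zero are nonzero. Up to sign, their product is the determinant.
\item Suppose it contains no zero. In column $c$, the ratio $A(a,c)/A(b,c)$ is $1$ if $c=0$, and $1+\frac{b-a}{a-c}$ if $c\ne0$. Since $b-a\ne0$, different columns have different ratios, so the two rows are not proportional.
\end{enumerate}
In both cases the submatrix is invertible.
\end{proof}

We now come to the main step.

\begin{lemma}\label{invertible}
The matrix $A$ is invertible.
\end{lemma}

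\begin{proof}
For $p=2$ we have $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so let $p>2$. A polynomial over $\f{p}$ of degree less than $p$ is determined by its $p$ values, and we identify it with the column vector of these values. By Fermat's little theorem, column $0$ of $A$ is $x^{p-1}$, and column $c\ne0$ is $(x-c)^{p-2}$.

The polynomial $1-(x-c)^{p-1}$ equals $1$ at $c$ and $0$ elsewhere on $\f{p}$. Hence for $1\le k\le p-1$ we have Lagrange's formula
\[
x^k=\sum_{c\ne0}c^k\bigl(1-(x-c)^{p-1}\bigr),
\]
which is an identity of polynomials because both sides have degree less than $p$. Differentiating it gives
\begin{equation}\label{key}
kx^{k-1}=\sum_{c\ne0}c^k(x-c)^{p-2}.
\end{equation}
The right side is a linear combination of columns of $A$, and $k\ne0$ in $\f{p}$. So the column space contains $1,x,\dots,x^{p-2}$. It also contains $x^{p-1}$, which is column $0$, and therefore it has dimension $p$.
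\end{proof}

\begin{theorem}\label{main}
For every prime $p$, the matrix $A$ defines a linear $(2,p,p)$-AONT.
\end{theorem}

\begin{proof}
Lemmas \ref{minors} and \ref{invertible} verify the two conditions of Lemma \ref{criterion}.
\end{proof}

This proves Theorem \ref{old1}. Together with the bound $M(q)\le q$ of \cite{NGS}, it gives $M(p)=p$.

\subsection{Linear $(2,\Phi(q)+1,q)$-AONT for every prime power $q$}\label{powers}

The only step above which needs the field to have prime order is the division by $k$ in (\ref{key}). Over a general finite field, we keep those $k$ for which this division is possible.

\begin{theorem}\label{main2}
Let $q$ be a power of a prime $p$. A linear $(2,s,q)$-AONT exists whenever $2\le s\le\Phi(q)+1$.
\end{theorem}

\begin{proof}
Theorem \ref{main} covers $q=2$, so let $q>2$. Define $A$ over $\f{q}$ by the formula of Construction \ref{matrix}. The proof of Lemma \ref{minors} is valid over any field.

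Since $z^{q-1}=1$ for all nonzero $z\in\f{q}$, the columns of $A$ are now the polynomials $x^{q-1}$ and $(x-c)^{q-2}$ with $c\ne0$. For $1\le k\le q-1$, Lagrange's formula reads $x^k=\sum_{c\ne0}c^k\bigl(1-(x-c)^{q-1}\bigr)$, and its derivative is
\begin{equation}\label{keyq}
kx^{k-1}=\sum_{c\ne0}c^k(x-c)^{q-2}.
\end{equation}
Thus the column space contains $x^{q-1}$ and the $\Phi(q)$ monomials $x^{k-1}$ with $1\le k\le q-1$ and $p\nmid k$. It follows that $A$ has rank at least $\Phi(q)+1\ge s$, so it has an invertible $s\times s$ submatrix. By Lemma \ref{criterion}, this submatrix defines the required AONT.
\end{proof}

\begin{remark}
At $x=1$, identity $(\ref{keyq})$ says that $\sum_{c\ne0,1}c^k/(1-c)=k$. These are the sums evaluated in {\rm\cite[Claim 2.19]{WCJ}}, by means of geometric series and in three cases, in order to find the dimension of a cyclic code. That computation is the earlier argument closest to ours.
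\end{remark}

Nasr Esfahani et al.\ \cite{NGS} also asked for examples of a special shape. Consider a linear $(2,p,p)$-AONT whose matrix $Q$ has zero diagonal and has all other entries of row $0$ and column $0$ equal to $1$. It is \emph{skew-symmetric} if $Q(a,c)+Q(c,a)$ is the same for all distinct nonzero indices $a,c$. It is \emph{cyclic} if deleting row $0$ and column $0$ leaves a circulant matrix. The examples found in \cite{WCJ} can be read off from $A$.

\begin{corollary}[{\rm\cite[Corollary 2.22]{WCJ}}]
For every prime $p$, some linear $(2,p,p)$-AONT is both cyclic and skew-symmetric.
\end{corollary}

\begin{proof}
Multiply each column $c\ne0$ of $A$ by $-c$. This preserves the invertibility of every square submatrix. The resulting matrix $Q$ has the required diagonal, row $0$ and column $0$, and $Q(a,c)=c/(c-a)$ for distinct nonzero $a,c$. Hence $Q(a,c)+Q(c,a)=1$. Moreover, for nonzero $a,c$ the entry $Q(a,c)$ depends only on $a/c$. So $Q$ is cyclic once the nonzero indices are listed as successive powers of a primitive element.
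\end{proof}

\section{Conclusions}\label{conclusion}

We have given a direct proof that linear $(2,p,p)$-AONTs exist for all primes $p$. Identity (\ref{key}) says that the matrix of Wang, Cui and Ji sends $x^k$ to its derivative for $1\le k\le p-1$, while column $0$ supplies $x^{p-1}$, the one monomial of degree less than $p$ which is not a derivative. This also explains the role of primes. Over a field of order $p^r$ with $r>1$, the monomials $x^p,x^{2p},\dots$ have derivative zero, so the matrix is singular, but it still yields $M(q)\ge\Phi(q)+1$. The latter bound is not always sharp, since $M(4)=4$, $M(8)=7$ and $M(9)=8$ \cite{NGS}.

\end{document}
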